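\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\td}[1]{\tilde{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hl}{\operatorname{holink}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Soft sheaves and the intersection homology of stratified fibrations and neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Friedman's spectral sequences for the intersection homology of stratified fibrations and of approximate tubular neighborhoods. The main point is that singular intersection chains generate a soft sheaf once barycentric subdivision is inverted.
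\end{abstract}

\tableofcontents

\section{Introduction}

A neighborhood that deformation retracts to a subspace $Y$ has the ordinary homology of $Y$. Its intersection homology is harder to find, because the retraction crushes strata. The best one can hope for is a spectral sequence that assembles it from local groups attached to the points of $Y$. For this to be of use, the local groups should be locally constant along each stratum.

Friedman obtained such spectral sequences in \cite{F07}. To a stratified fibration $p:E\to Y$, with $E$ of filtered dimension $n$, he attached a complex of sheaves $\mc Z_E$ on $Y$ and spectral sequences
$$H^a(Y;\mc H^b(\mc Z_E))\Rightarrow IH^{fc}_{n-a-b}(E),\qquad H^a_c(Y;\mc H^b(\mc Z_E))\Rightarrow IH^{c}_{n-a-b}(E),$$
together with versions for pairs. Here $fc$ denotes chains that are locally finite over $Y$. If $Y$ is a manifold homotopically stratified space, the coefficient sheaves are locally constant on its strata. He then treated a class of neighborhoods $N$ of pure subsets $Y$ that includes Hughes's approximate tubular neighborhoods. Taking for $E$ the mapping cylinder $M$ of the homotopy link evaluation, he obtained spectral sequences for $IH^c_*(N)$, $IH^c_*(N-Y)$, $IH^c_*(N,N-Y)$, and the closed support groups $IH^\infty_*(N)$. We regard these statements together as the main theorem of \cite{F07}. We prove all of them, with the same $E_2$ terms and no additional hypotheses.

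The original proof has three laborious parts. First, $\mc Z_E$ is shown to be homotopically fine. This depends on the generalized subdivisions of \cite{Fsing}, which are chosen simplex by simplex to suit a covering. Second, infinite chains must be carried between $N$ and $M$ by homotopy equivalences that are not proper, and six lemmas are spent on keeping them locally finite. Third, two separate inductive constructions are needed to show that the results apply to approximate tubular neighborhoods.

We use only the ordinary barycentric subdivision $S$. If the simplices of a subdivided intersection chain are sorted by their first vertices, each batch is again an intersection chain. As a result, the direct limit $\mc L_E$ of $\mc Z_E$ under $S$ is soft, and the spectral sequences exist for \emph{every} continuous map $E\to Y$. This freedom also removes the second difficulty. Applied to the identity map of $N$, it expresses $IH^\infty_*(N,N-Y)$ by a soft complex concentrated on $Y$. The comparison with $M$ can then be made on stalks, where all chains are finite. Finally, each of the two properties of approximate tubular neighborhoods comes from iterating a single approximate lift of a unit translation.

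Apart from textbook material, we use two earlier results, both also used in \cite{F07}. One is the stratum-preserving homotopy invariance of $IH^c_*$. The other is Hughes's theorem on extending deformations of a skeleton, which enters only in the proofs of local constancy. No result of \cite{F07} is assumed, nor are the subdivision, excision, or sheaf theorems of \cite{Fsing}.

\subsection{Outline}

Section \ref{S: bg} fixes terminology and states the results that we quote. Numbered references to \cite{F07} follow its arXiv version.

In Section \ref{S: fib}, we construct the soft sheaf. Theorem \ref{T: SS} contains the spectral sequences of \cite[Theorems 3.5 and 3.14]{F07}, and Corollary \ref{C: clc} is the local constancy statement of \cite[Corollary 3.9 and Proposition 3.16]{F07}.

Section \ref{S: nbhd} treats neighborhoods. Theorem \ref{T: compact} is \cite[Corollary 6.4]{F07}, and Theorems \ref{T: transition} and \ref{T: closed} are \cite[Theorems 6.8 and 6.15]{F07}.

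In Section \ref{S: ATN}, we show that these theorems apply to approximate tubular neighborhoods. We do not revisit the special computations of \cite{F07}, such as those for manifold bases and pseudomanifolds.

\begin{remark}[A note on previous work]
Spectral sequences for more restricted neighborhoods appear in \cite{F03,F05}, and the study of approximate tubular neighborhoods is continued in \cite{FPD}. We know of no proof in the present generality other than that of \cite{F07}.

For ordinary singular chains on locally compact spaces, the limit under subdivision and its comparison with locally finite chains are in Bredon \cite[\S V.1]{Br}; see also \cite[\S 3]{Han}. Soft sheaves of PL intersection chains go back to \cite{GM2,Bo}, and a soft sheaf of intersection cochains is studied in \cite{CST}. We carry Bredon's construction over to singular intersection chains and to maps with paracompact targets. Lemma \ref{L: split} is an algebraic form of the device of cutting along barycentric stars used in \cite{Fsing,F07}. The induction in Lemma \ref{L: soft} is modeled on Godement's proof that softness is local \cite{Go}, and Proposition \ref{P: sections} uses the algebraic form of Milnor's telescope \cite{Mi}.

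Three short steps follow the same ideas as \cite{F07}: Lemma \ref{L: glue}, which is traced there to Swan, the radial push in Lemma \ref{L: loc con}, and Lemma \ref{L: push}. Lemma \ref{L: cylinder} is known \cite{Q}, \cite[Appendix]{F03}; we prove it with a path space of the kind used by Fadell \cite{Fad} and Hughes \cite{Hug}. Composing approximate lifts with summable errors is a technique of Hughes \cite{HugT} that is also used in \cite{F07}.
\end{remark}

\section{Background and terminology}\label{S: bg}

\subsection{Intersection homology}

Let $E=E^n\supset\cdots\supset E^0\supset E^{-1}=\emptyset$ be a filtered space, with \emph{skeleta} $E^i$ and \emph{strata} $E_i=E^i-E^{i-1}$. Subspaces inherit both the filtration and the \emph{filtered dimension} $n$. Fix a perversity $\bar p$. Following King \cite{Ki}, call $\sigma:\Delta^i\to E$ \emph{allowable} if $\sigma^{-1}(E_{n-k})$ lies in the $(i-k+\bar p(k))$-skeleton of $\Delta^i$ for all $k\geq1$.

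By the simplices of a chain $\xi$ we mean those with nonzero coefficient. The union of their images is the \emph{support} $|\xi|$. We call $\xi$ allowable if its simplices are, and an \emph{intersection chain} if both $\xi$ and $\bd\xi$ are allowable. The finite intersection chains form the complex $IC^c_*(E)$, and the locally finite ones form $IC^\infty_*(E)$.

Given a map $p:E\to Y$, let $IC^{fc}_*(E)$ consist of the intersection chains $\xi$ such that each point of $Y$ has a neighborhood whose preimage meets only finitely many simplices of $\xi$. This is equivalent to the support condition of \cite[\S 3.1]{F07}, since a compact set meets only finitely many simplices of a locally finite chain. In all three theories, the complex of a pair $(E,A)$ is the quotient by the chains supported in $A$, and homology is written $IH_*$.

\subsubsection{A note on coefficients}

Let $\mc G$ be a local system of modules over a fixed ring, defined on $E^\circ$, where $E^\circ$ is either $E$ or $E_n$. A coefficient of $\sigma$ is a lift to $\mc G$ of $\sigma|\sigma^{-1}(E^\circ)$. This covers the constant, local, and stratified coefficients of \cite{F07}. A coefficient of $\sigma$ restricts to one of $\sigma\lambda$ for any affine map $\lambda$ of simplices, so identities between affine chains hold with any of these coefficients. We omit $\mc G$ from the notation.

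\subsection{Stratified homotopies and fibrations}

A homotopy into a filtered space is \emph{stratum-preserving} if each of its tracks stays in one stratum. A \emph{deformation} is a homotopy $h_t$ of self-maps with $h_0=\id$. A \emph{stratum-preserving homotopy equivalence} is a homotopy equivalence for which the map and its homotopy inverse respect the indices of strata and the two homotopies are stratum-preserving. By the usual prism argument, such an equivalence induces an isomorphism on $IH^c_*$, the coefficients on the domain being pulled back \cite[\S 2]{F03}, \cite[\S 2.3]{Fsing}.

A map $p:E\to Y$ of filtered spaces is a \emph{stratified fibration} if, for every stratum-preserving homotopy $Z\times I\to Y$, each lift of its initial map extends to a stratum-preserving lift of the whole homotopy. If $(E,A)\to Y$ is a \emph{stratified fibration pair} in the sense of \cite{F07}, then $p$ and $p|A$ are both stratified fibrations, and that is all we will use.

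\subsection{Manifold homotopically stratified spaces}

For $Y\subset X$, let $\hl_s(X,Y)$ be the space of paths $\omega:I\to X$ such that $\omega(0)\in Y$ and $\omega((0,1])$ lies in a single stratum of $X-Y$. It has the compact-open topology and is filtered by the position of $\omega(1)$. The \emph{holink evaluation} is $\pi(\omega)=\omega(0)$.

A \emph{manifold homotopically stratified space} (MHSS) is a locally compact separable metric space $X$, filtered by closed skeleta, in which each $X_i$ is an $i$-manifold without boundary. For $i<k$, one requires that $X_i$ be forward tame in $X_i\cup X_k$ and that $\hl_s(X_i\cup X_k,X_i)\to X_i$ be a fibration. One also requires compactly dominated local holinks. See \cite{Q,Hu02} for these conditions, which we need only through the following consequence.

\begin{theorem}[Hughes {\cite[Corollary 6.4]{Hug}}]\label{T: Hughes}
A stratum-preserving deformation of a skeleton of an MHSS $X$ extends to a stratum-preserving deformation of $X$.
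\end{theorem}

A \emph{pure subset} of $X$ is a closed set that is a union of components of strata. By the sum theorem of dimension theory, pure subsets have finite covering dimension, and hence finite cohomological dimension.

\subsection{Teardrops}\label{S: teardrops}

The \emph{teardrop} of $q:B\to Y\times\R$ is the set $B\amalg Y$, topologized as follows. Extend $q$ by $q(y)=(y,\infty)$. Then $B$ is an open subspace, and the preimages of the neighborhoods of $(y,\infty)$ in $Y\times(-\infty,\infty]$ form a neighborhood base at $y$.

Mapping cylinders carry the analogous topology. Thus the cylinder of $\pi:B\to Y$ is $(B\times(0,1))\amalg Y$, and $(b,t)$ approaches $y$ exactly when $\pi(b)\to y$ and $t\to0$.

\subsection{Soft sheaves}\label{S: soft}

Let $Y$ be paracompact; this includes Hausdorff. Let $\Phi$ be the family of closed sets or, if $Y$ is locally compact, the family of compact sets. A sheaf is \emph{soft} if its sections over closed sets extend to $Y$. We use the following facts from \cite[\S\S II.9, II.14, II.16, and IV.2.1]{Br}.

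\begin{enumerate}
\item[(a)] Soft sheaves are $\Gamma_\Phi$-acyclic. Softness passes to restrictions to closed sets and to quotients by soft subsheaves.
\item[(b)] On a locally compact space, $\Gamma_c$ commutes with direct limits.
\item[(c)] If $Y$ has finite cohomological dimension, then every complex $\mc L$ of soft sheaves, bounded or not, has a natural convergent spectral sequence
$$E_2^{a,b}=H^a_\Phi(Y;\mc H^b(\mc L))\Rightarrow H^{a+b}(\Gamma_\Phi(Y;\mc L)).$$
In particular, $\Gamma_\Phi$ preserves quasi-isomorphisms of such complexes.
\end{enumerate}

\section{$IH_*$ of stratified fibrations}\label{S: fib}

Throughout this section, $E$ is a Hausdorff filtered space of filtered dimension $n$, $A\subset E$ is any subspace, and $p:E\to Y$ is any map to a paracompact space. The fibration property is not used before Corollary \ref{C: clc}.

\subsection{Inverting subdivision}

We use the standard subdivision operator $S$ and chain homotopy $T$ \cite[\S 2.1]{Hat}, but we write cone points last. Put $[w_0,\dots,w_j]\cdot b=(-1)^{j+1}[w_0,\dots,w_j,b]$. Set $S=1$ and $T=0$ in degree $0$. For an affine simplex $\lambda$ of positive dimension with barycenter $b$, set
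$$S\lambda=(S\bd\lambda)\cdot b,\qquad T\lambda=(\lambda-T\bd\lambda)\cdot b.$$
Transferred to singular chains, these operators satisfy $\bd S=S\bd$ and $\bd T+T\bd=1-S$. They do not enlarge supports, and they preserve our three finiteness conditions.

For a chain $\zeta$ and a set $B\subset E$, let $\zeta_B$ be the sum of the terms of $\zeta$ whose first vertex lies in $B$.

\begin{lemma}\label{L: split}
If $\xi$ is an intersection chain, then so are $S\xi$, $T\xi$, and $(S\xi)_B$ for every $B\subset E$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an allowable $i$-simplex, and let $\lambda:\Delta^m\to\Delta^i$ be affine. The preimage under $\lambda$ of a face is spanned by the vertices that map into that face. Suppose that
\begin{equation}\label{E: count}
\text{each $r$-face of $\Delta^i$ receives at most $r+1+m-i$ vertices of $\Delta^m$.}
\end{equation}
Then the preimage of each $r$-skeleton lies in the $(r+m-i)$-skeleton, so $\sigma\lambda$ is allowable.

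We may assume $i\geq1$. Take a flag $F_0\subset\dots\subset F_i$ of faces of $\Delta^i$ with $\dim F_j=j$, and let $b_j$ be the barycenter of $F_j$. An $r$-face cannot contain $b_j$ for $j>r$. Hence \eqref{E: count} holds for
$$[b_0,\dots,b_i],\qquad [v_0,\dots,v_j,b_j,\dots,b_i],\qquad [b_1,\dots,b_i],$$
where $v_0,\dots,v_j$ are the vertices of $F_j$. The terms of $S\sigma$ and $T\sigma$ come from the first two types. So $S$ and $T$ preserve allowable chains, and by the boundary formulas they preserve intersection chains.

Now put $\zeta=S\xi$, and let $d_0$ be the face operator that omits the first vertex. By the third type, $d_0$ takes every simplex of $\zeta$ to an allowable simplex. The other face operators keep the first vertex. Therefore
$$\bd(\zeta_B)=d_0(\zeta_B)+(\bd\zeta-d_0\zeta)_B,$$
and the right side is allowable.
\end{proof}

For $B\subset E$, define
$$L(B)=\varinjlim\big(IC^c_*(B)\xrightarrow{S}IC^c_*(B)\xrightarrow{S}\cdots\big).$$
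Since $S$ is chain homotopic to the identity, $H_*(L(B))=IH^c_*(B)$. Since direct limits are exact, $L(B)$ is a subcomplex of $L(E)$, and $L(B)\cap L(B')=L(B\cap B')$.

\begin{lemma}\label{L: sum}
If $U,V\subset E$ are open, then $L(U\cup V)=L(U)+L(V)$.
\end{lemma}
\begin{proof}
Let $\xi\in IC^c_*(U\cup V)$. The compact Hausdorff space $|\xi|$ is a union of closed sets $B\subset U$ and $B'\subset V$. For large $k\geq1$, the Lebesgue number lemma shows that the simplices of $S^k\xi$ that meet $B$ lie in $U$, and those that meet $B'$ lie in $V$. By Lemma \ref{L: split}, $(S^k\xi)_B$ is an intersection chain in $U$, and $S^k\xi-(S^k\xi)_B$ is one in $V$.
\end{proof}

\subsection{The soft sheaf and the spectral sequence}

If $\xi\in IC^{fc}_*(E)$, then $p(|\xi|)$ is closed, being a locally finite union of compact sets. Let $\mc Z_E^i$ be the quotient of the constant sheaf $IC^{fc}_{n-i}(E)$ on $Y$ in which the germ of $\xi$ at $y$ is zero exactly when $y\notin p(|\xi|)$. As $Y$ is regular, this condition says that $|\xi|$ misses $\overline{p^{-1}(U)}$ for some neighborhood $U$ of $y$. Thus $\mc Z_E$ is the complex called $\mc I^{\bar p}_{fc}\mc Z^*_E$ in \cite{F07}, and $\mc Z_{E,A}=\mc Z_E/\mc Z_A$ is the relative complex used there.

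The operators $S$ and $T$ act on these complexes. We put
$$\mc L_E=\varinjlim\big(\mc Z_E\xrightarrow{S}\mc Z_E\xrightarrow{S}\cdots\big),\qquad \mc L_{E,A}=\mc L_E/\mc L_A.$$
Because $S$ is homotopic to the identity, the map $\mc Z_{E,A}\to\mc L_{E,A}$ is a quasi-isomorphism.

\begin{lemma}\label{L: glue}
$\Gamma(Y;\mc Z_E)=IC^{fc}_{n-*}(E)$ and $\Gamma_c(Y;\mc Z_E)=IC^c_{n-*}(E)$.
\end{lemma}
\begin{proof}
A germ at $y$ is determined by the coefficients that it gives to the simplices meeting $p^{-1}(y)$. Given a global section and a singular simplex $\sigma$, the coefficient of $\sigma$ is locally constant on the connected set $p(|\sigma|)$, so it has a single value $c_\sigma$. Let $\xi=\sum c_\sigma\sigma$. If $\zeta$ represents the section on an open set $U$, then $\xi$ and $\zeta$ agree on all simplices meeting $p^{-1}(U)$. So $\xi$ is locally finite over $Y$, and $\bd\xi$ and $\bd\zeta$ also agree on such simplices. Hence $\xi\in IC^{fc}_*(E)$, and it is the only chain representing the section. The support of the section is $p(|\xi|)$, which is compact exactly when $\xi$ is finite.
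\end{proof}

Elements of $L(E)$ define global sections of $\mc L_E$. When we say that such elements vanish or agree on a subset of $Y$, we refer to these sections.

\begin{lemma}\label{L: cut}
\begin{enumerate}
\item The stalk of $\mc L_E$ at $y$ is $L(E)/L(E-p^{-1}(y))$.
\item If $F,G\subset Y$ are closed and $\zeta\in L(E)$ vanishes on $F\cap G$, then some $\eta\in L(E-p^{-1}(G))$ agrees with $\zeta$ on $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\xi\in IC^{fc}_*(E)$, let $B$ be the finite set of first vertices of those simplices of $S\xi$ that meet $p^{-1}(y)$. Then $(S\xi)_B$ is a finite intersection chain with the same germ at $y$ as $S\xi$. So $L(E)$ maps onto the stalk.

Next, suppose that an element of $L(E)$, represented by a finite chain $\xi$, vanishes on a closed set $C$. The compact sets $C\cap p(|S^k\xi|)$ decrease and have empty intersection, so one of them is empty. Thus the element lies in $L(E-p^{-1}(C))$. Taking $C=\{y\}$ proves (1). Taking $C=F\cap G$ and using Lemma \ref{L: sum}, we get $\zeta\in L(E-p^{-1}(G))+L(E-p^{-1}(F))$, which proves (2).
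\end{proof}

\begin{lemma}\label{L: soft}
Let $s$ be a section of $\mc L^i_E$ over a closed set $F$. There are a locally finite family of sets $U_\alpha\subset Y$ and elements $\eta_\alpha\in L(p^{-1}(U_\alpha))$ such that $s=\sum\eta_\alpha$ on $F$. In particular, $\mc L^i_E$ is soft.
\end{lemma}
\begin{proof}
By Lemma \ref{L: cut}(1) and paracompactness, we can choose a locally finite family of open sets $U_\alpha$, closed sets $F_\alpha\subset U_\alpha$ with union $F$, and elements $\xi_\alpha\in L(E)$ with $\xi_\alpha=s$ on $F_\alpha$.

Suppose first that $Y$ is locally compact. We may take each $\bar U_\alpha$ compact, so that each $U_\alpha$ meets only finitely many of the others. Well-order the indices. We choose $\eta_\alpha\in L(p^{-1}(U_\alpha))$ recursively so that
$$\eta_\alpha=0\ \text{ on $F_\beta$ for all }\beta<\alpha,\qquad \sum_{\beta\leq\alpha}\eta_\beta=s\ \text{ on }F_\alpha.$$
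At stage $\alpha$, subtract from $\xi_\alpha$ the finitely many earlier $\eta_\beta$ for which $U_\beta$ meets $U_\alpha$. The result $\zeta\in L(E)$ equals $s-\sum_{\beta<\alpha}\eta_\beta$ on $F_\alpha$. By the conditions at the earlier stages, $\zeta$ vanishes on $F_\alpha\cap G$, where $G$ is the closed set $(Y-U_\alpha)\cup\bigcup_{\beta<\alpha}F_\beta$. Lemma \ref{L: cut}(2) now supplies $\eta_\alpha$. The two conditions give $\sum\eta_\alpha=s$ on $F$.

For general $Y$, use Lemma \ref{L: cut}(2) with $G=Y-U_\alpha$ to arrange that $\xi_\alpha\in L(p^{-1}(U_\alpha))$. Since $\xi_\alpha$ is represented by a finite chain, it lies in $L(p^{-1}(K_\alpha))$ for a compact $K_\alpha\subset U_\alpha$. The locally finite union $K=\bigcup K_\alpha$ is closed, paracompact, and locally compact. By Lemma \ref{L: cut}(1), the complex $\mc L_{p^{-1}(K)}$ of the map $p^{-1}(K)\to K$ is a subcomplex of $\mc L_E|_K$. The section $s$ takes its values in this subcomplex on $F\cap K$ and vanishes on $F-K$. So the first case, applied to $p^{-1}(K)\to K$, gives the required family.
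\end{proof}

\begin{proposition}\label{P: sections}
$\mc L_{E,A}$ is a complex of soft sheaves, and the natural map $IC^{fc}_{n-*}(E,A)\to\Gamma(Y;\mc L_{E,A})$ is a quasi-isomorphism. If $Y$ is locally compact, so is $IC^c_{n-*}(E,A)\to\Gamma_c(Y;\mc L_{E,A})$.
\end{proposition}
\begin{proof}
By Lemma \ref{L: soft}, fact (a) of Section \ref{S: soft}, and the five lemma, we may assume $A=\emptyset$. The compact support statement then follows from fact (b) and Lemma \ref{L: glue}.

For closed supports, let $\mc Z[t]=\bigoplus_{k\geq0}\mc Z_E\,t^k$. The direct limit $\mc L_E$ is the cokernel of the injective endomorphism $1-tS$ of $\mc Z[t]$. Likewise, $\mc Z_E$ is the cokernel of $1-t$. With $C=\Gamma(Y;\mc Z[t])$, we obtain left exact sequences
\begin{gather*}
0\to C\xrightarrow{1-tS}C\to\Gamma(Y;\mc L_E)\to0,\\
0\to C\xrightarrow{\ 1-t\ }C\to\Gamma(Y;\mc Z_E)\to0.
\end{gather*}
Both are exact. The second is split by the inclusion $j:\Gamma(Y;\mc Z_E)\to C$ of the constant polynomials. For the first, write a section as $\sum\eta_\alpha$ by Lemma \ref{L: soft}. If $\eta_\alpha$ is represented by $\zeta_\alpha\in IC^c_*(p^{-1}(U_\alpha))$ at stage $k_\alpha$ of the limit, then the locally finite sum $\sum\zeta_\alpha t^{k_\alpha}$ is a preimage.

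The maps $1-tS$ and $1-t$ are chain homotopic by means of $tT$. So their mapping cones are isomorphic, by an isomorphism that is the identity on the target copy of $C$. By the second sequence, $j$ induces a quasi-isomorphism into the cone of $1-t$, and hence into the cone of $1-tS$. By the first sequence, $\Gamma(Y;\mc Z_E)\to\Gamma(Y;\mc L_E)$ is therefore a quasi-isomorphism. Now apply Lemma \ref{L: glue}.
\end{proof}

\begin{theorem}\label{T: SS}
Let $E$ be a Hausdorff filtered space, let $A\subset E$, and let $p:E\to Y$ be a map to a paracompact space of finite cohomological dimension. There is a spectral sequence
$$E_2^{a,b}=H^a(Y;\mc H^b(\mc Z_{E,A}))\Rightarrow IH^{fc}_{n-a-b}(E,A).$$
If $Y$ is locally compact, there is also a spectral sequence
$$E_2^{a,b}=H^a_c(Y;\mc H^b(\mc Z_{E,A}))\Rightarrow IH^{c}_{n-a-b}(E,A).$$
\end{theorem}
\begin{proof}
Apply fact (c) to $\mc L_{E,A}$, which has the same cohomology sheaves as $\mc Z_{E,A}$, and use Proposition \ref{P: sections}.
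\end{proof}

\begin{remark}
When $p$ is the identity, $\mc Z_E$ is the intersection chain sheaf $\mc{IS}^*$ of \cite{Fsing}. So if $E$ is paracompact of finite cohomological dimension, we recover $IH^\infty_{n-*}(E)\cong\mathbb H^*(E;\mc{IS}^*)$. The remaining spectral sequence \cite[Theorem 4.1]{F07} is the ordinary Leray spectral sequence of this complex.
\end{remark}

\subsection{The stalk cohomology}

By Lemma \ref{L: cut}, the stalk of $\mc L_{E,A}$ at $y$ is $L(E)/(L(A)+L(E-p^{-1}(y)))$. If $A$ is open, and in particular if it is empty, Lemma \ref{L: sum} turns this into
\begin{equation}\label{E: stalk}
(\mc L_{E,A})_y=L(E)/L\big(A\cup(E-p^{-1}(y))\big).
\end{equation}

\begin{corollary}\label{C: stalk}
If $A$ is open, then $\mc H^b(\mc Z_{E,A})_y\cong IH^c_{n-b}(E,A\cup(E-p^{-1}(y)))$.
\end{corollary}

\begin{remark}
This formula is stated for all fibration pairs in \cite[Proposition 3.15]{F07}, but it needs some restriction on $A$. Project the unfiltered strip $E=\R\times I$ to $\R$, and take $A=\R\times\{0,1,\frac12,\frac13,\dots\}$, $y=0$, and integer coefficients. The stalk cohomology is countable, by the absolute formulas for $E$ and $A$. But $B=A\cup(E-p^{-1}(0))$ is a strip with a shrinking sequence of slits removed, and a loop in $B$ can wind once around each slit of an arbitrary subfamily and around no other. So $H_2(E,B)\cong H_1(B)$ is uncountable. This does not affect the spectral sequences or local constancy, which we prove without assuming that $A$ is open.
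\end{remark}

Let $W\subset Y$ be a subspace that is a manifold. We say that $p$ \emph{lifts deformations of $W$} if the following holds. For each compactly supported deformation $h$ of $W$, there is a stratum-preserving deformation $\td h$ of $E$ that keeps $E-p^{-1}(W)$ in itself and satisfies $p\td h_t=h_tp$ on $p^{-1}(W)$.

\begin{lemma}\label{L: loc con}
If $p$ and $p|A$ lift deformations of $W$, then $\mc H^*(\mc Z_{E,A})$ is locally constant on $W$.
\end{lemma}
\begin{proof}
For $D\subset Y$, write $E[D]=E-p^{-1}(D)$ and $A[D]=A\cap E[D]$. Let $D$ be a closed round ball in a chart $\R^k\subset W$, let $y\in\Int D$, and let $D'\subset D$ be a closed ball centered at $y$. Put
$$h_t(x)=y+(1+t\beta(x))(x-y),$$
where $\beta:\R^k\to[0,\infty)$ is continuous, has compact support, and is a large constant on $D$. Extend $h_t$ to $W$ by the identity. Points move away from $y$ along rays, so $h_t$ keeps each of $W-D$ and $W-D'$ in itself. For a large enough constant, $h_1(W-D')\subset W-D$. Hence $\td h_1$ is a stratum-preserving homotopy inverse to the inclusion $E[D]\subset E[D']$.

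Every compact subset of $E[y]$ lies in some $E[D']$. So $L(E[D])\to L(E[y])$ is a quasi-isomorphism, and the same holds for $A$. Let $Q$ be the quotient of $L(E)/L(E[D])$ by its subcomplex $L(A)/L(A[D])$. By the five lemma, the natural map from the constant complex $Q$ on $\Int D$ to $\mc L_{E,A}|_{\Int D}$ is a quasi-isomorphism at every $y$.
\end{proof}

\begin{corollary}\label{C: clc}
If $Y$ is an MHSS and $p:(E,A)\to Y$ is a stratified fibration pair, possibly with $A=\emptyset$, then $\mc H^*(\mc Z_{E,A})$ is locally constant on every stratum of $Y$.
\end{corollary}
\begin{proof}
A compactly supported deformation $h$ of $Y_k$ extends by the identity to $Y^k$, and then to $Y$ by Theorem \ref{T: Hughes}. Lift the stratum-preserving homotopy $h_tp$, starting at $\id_E$. Do the same for $A$, and apply Lemma \ref{L: loc con}.
\end{proof}

\section{Neighborhoods}\label{S: nbhd}

Let $Y$ be a pure subset of an $n$-dimensional MHSS $X$, and let $N$ be a neighborhood of $Y$. The hypotheses on $N$ in \cite{F07} are the following.

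\begin{definition}
$N$ is a \emph{nearly stratum-preserving deformation retract neighborhood} (NSDRN) if it has a strong deformation retraction to $Y$ that is stratum-preserving before the final instant.

$N$ is \emph{outwardly stratified tame} if every proper map $f:Z\to N$, with $Z$ metric and $f(Z)\subset N-Y$, is the initial map of a proper stratum-preserving homotopy $Z\times[0,\infty)\to N$ with image in $N-Y$.
\end{definition}

\begin{proposition}\label{P: ATN}
An approximate tubular neighborhood of $Y$ is an outwardly stratified tame NSDRN.
\end{proposition}

The proof, along with the definition of these neighborhoods, is in Section \ref{S: ATN}. For the rest of this section, $N$ is an NSDRN.

\subsection{$IH^c_*$ of NSDRNs}

Let $M$ be the mapping cylinder of $\pi:\hl_s(N,Y)\to Y$, and let $p:M\to Y$ be its projection. The space $M$ is Hausdorff. Its $i$th stratum consists of $Y\cap X_i$ and the points $(\omega,t)$ with $\omega(1)\in X_i$.

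\begin{lemma}\label{L: cylinder}
There is a map $\gamma:M\to N$ that restricts to a stratum-preserving homotopy equivalence $M-B\to N-B$ for every $B\subset Y$.
\end{lemma}
\begin{proof}
Let $P\subset N^I$ be the union of $\hl_s(N,Y)$ and the constant paths in $Y$, which we identify with $Y$. Filter $P$ by the endpoint map $e(\omega)=\omega(1)$. Running the tracks of the deformation retraction backwards gives a section $x\mapsto R_x$ of $e:P\to N$. For $s\in I$, put
$$\omega^s(u)=\begin{cases}R_{\omega(s)}(u/s),&u<s,\\ \omega(u),&u\geq s.\end{cases}$$
This is continuous even at $s=0$, because $R_x$ tends uniformly to a constant path as $x$ approaches a point of $Y$. It is a homotopy from $\id_P$ to $\omega\mapsto R_{e(\omega)}$. So $e$ is a homotopy equivalence.

To compare $P$ with $M$, give $N$ a metric bounded by $\frac12$, and write $\omega_a(u)=\omega(au)$. Define $f:P\to M$ and $g:M\to P$ to be the identity on $Y$, and elsewhere put
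$$f(\omega)=(\omega,\diam\omega),\qquad g(\omega,t)=\omega_a,\quad\text{where }a+\diam\omega_a=t.$$
The expression $a+\diam\omega_a$ is continuous in $(\omega,a)$ and strictly increasing in $a$. So the solution $a\in(0,t)$ is unique and depends continuously on $(\omega,t)$. We have $fg(\omega,t)=(\omega_a,t-a)$, and $gf(\omega)=\omega_a$ with $a$ computed at $t=\diam\omega$. The homotopies
$$\big(\omega_{(1-s)a+s},\ t-(1-s)a\big)\qquad\text{and}\qquad\omega_{(1-s)a+s}$$
join these composites to the identities. These maps and homotopies preserve $\omega(0)$ and do not increase size, where size means $t$ in $M$ and $\diam\omega$ in $P$. So they are continuous along $Y$.

Put $\gamma=eg$. Every map and homotopy above preserves strata, fixes $Y$, and sends the complement of $Y$ into the complement of $Y$. So we may delete $B$ throughout.
\end{proof}

We give $M$ the coefficients pulled back by $\gamma$. Since $M-Y$ is open in $M$, Corollary \ref{C: stalk} describes the stalks of all three sheaves in the next theorem.

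\begin{theorem}\label{T: compact}
Let $N$ be an NSDRN of a pure subset $Y$ of an MHSS. There are spectral sequences
\begin{align*}
H^a_c(Y;\mc H^b(\mc Z_M))&\Rightarrow IH^c_{n-a-b}(N),\\
H^a_c(Y;\mc H^b(\mc Z_{M-Y}))&\Rightarrow IH^c_{n-a-b}(N-Y),\\
H^a_c(Y;\mc H^b(\mc Z_{M,M-Y}))&\Rightarrow IH^c_{n-a-b}(N,N-Y),
\end{align*}
and their coefficient sheaves are locally constant on every stratum of $Y$.
\end{theorem}
\begin{proof}
The spectral sequences come from Theorem \ref{T: SS} and Lemma \ref{L: cylinder}.

For local constancy, let $h$ be a compactly supported deformation of $W=Y\cap X_k$. As $W$ is open in $X^k$, we can extend $h$ by the identity to $X^k$, and then to $X$ by Theorem \ref{T: Hughes}. The extension keeps each point in its component of a stratum, so it preserves $Y$ and $X-Y$. The points whose tracks lie in $\Int N$ form an open neighborhood $O$ of $Y$. Choose a continuous $\mu:X\to I$ that is $1$ on $Y$ and $0$ off $O$. Replacing $h_s(x)$ by $h_{s\mu(x)}(x)$, we may assume that $h_s(N)\subset N$. Then
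$$\td h_s(\omega,t)=(h_s\circ\omega,t),\qquad \td h_s(y)=h_s(y)$$
is a stratum-preserving deformation of $M$ that preserves $M-Y$ and satisfies $p\td h_s=h_sp$. So Lemma \ref{L: loc con} applies.
\end{proof}

\subsection{$IH^\infty_*$ of NSDRNs}

\begin{theorem}\label{T: transition}
If $N$ is an NSDRN of $Y$, then $IH^\infty_*(N,N-Y)\cong IH^{fc}_*(M,M-Y)$.
\end{theorem}
\begin{proof}
Form $\mc L_{N,N-Y}$ from the identity map of $N$. For this map, $fc$ chains are the chains that are locally finite in $N$. So by Proposition \ref{P: sections}, the global sections of $\mc L_{N,N-Y}$ compute $IH^\infty_*(N,N-Y)$. By \eqref{E: stalk}, this complex vanishes off the closed set $Y$, so it has the same global sections as its restriction to $Y$.

Again by \eqref{E: stalk}, $\mc L_{M,M-Y}$ and $\mc L_{N,N-Y}|_Y$ are the quotients of the constant complexes $L(M)$ and $L(N)$ on $Y$ whose stalks at $y$ are
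$$L(M)/L(M-y)\qquad\text{and}\qquad L(N)/L(N-y).$$
By Lemma \ref{L: cylinder}, with $B=\emptyset$ and $B=\{y\}$, the map $\gamma_*:L(M)\to L(N)$ descends to a quasi-isomorphism between these two soft complexes. Fact (c) and Proposition \ref{P: sections} complete the proof.
\end{proof}

\begin{lemma}\label{L: push}
If $N$ is outwardly stratified tame, then $IH^\infty_*(N)\cong IH^\infty_*(N,N-Y)$.
\end{lemma}
\begin{proof}
We show that the subcomplex of $IC^\infty_*(N)$ of chains supported in $N-Y$ is acyclic. If $\xi$ is a cycle in it, then $|\xi|$ is closed in $N$. So the inclusion of $|\xi|$ is proper and extends to a proper stratum-preserving homotopy $H:|\xi|\times[0,\infty)\to N$ that misses $Y$.

Let $\Pi_k$ be the standard prism on $\xi$ over $[k,k+1]$, with coefficients transported along $H$. It is allowable, because its simplices have the same preimages of strata as the simplices $\sigma\circ[v_0,\dots,v_j,v_j,\dots,v_i]$ with $\sigma$ in $\xi$, and \eqref{E: count} applies to these. Since $H$ is proper, a compact subset of $N$ meets only finitely many of the prism simplices, taken over all $\sigma$ and $k$. In a metric space this implies local finiteness, as a convergent sequence together with its limit is compact. Finally, $\bd\Pi_k=(H_{k+1})_*\xi-(H_k)_*\xi$, so $-\sum_k\Pi_k$ is an intersection chain in our subcomplex with boundary $\xi$.
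\end{proof}

Combining the last two results with Theorems \ref{T: SS} and \ref{T: compact} gives the closed support theorem.

\begin{theorem}\label{T: closed}
Let $N$ be an outwardly stratified tame NSDRN of a pure subset $Y$ of an MHSS, for example an approximate tubular neighborhood. Then $IH^\infty_*(N)\cong IH^{fc}_*(M,M-Y)$, and there is a spectral sequence
$$E_2^{a,b}=H^a(Y;\mc H^b(\mc Z_{M,M-Y}))\Rightarrow IH^\infty_{n-a-b}(N).$$
Its coefficient sheaves have stalks $IH^c_{n-b}(N,N-y)$ and are locally constant on every stratum of $Y$.
\end{theorem}

\section{Properties of approximate tubular neighborhoods}\label{S: ATN}

Following \cite{Hu02}, $N$ is an \emph{approximate tubular neighborhood} of $Y$ if it is the teardrop of a manifold stratified approximate fibration $q:N-Y\to Y\times\R$. Such a map is proper and has the following lifting property. Let $f:Z\to N-Y$ be a map, and let $F:Z\times I\to Y\times\R$ be a stratum-preserving homotopy starting at $qf$. Then there is a map $\td F:Z\times I\times[0,1)\to N-Y$ such that $\td F(z,0,s)=f(z)$, each $\td F(z,t,s)$ lies in the stratum of $f(z)$, and $q\td F$ extends continuously to $s=1$ by $F$.

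Write $q=(r,\tau)$, and extend it to $N$ by $q(y)=(y,\infty)$. The extension $N\to Y\times(-\infty,\infty]$ is still proper, since $q(x_j)\to(y,\infty)$ implies $x_j\to y$. As $Y$ is locally compact, separable, and metrizable, we can give it a metric $d$ whose closed balls are compact.

\begin{proof}[Proof of Proposition \ref{P: ATN}]
Fix a sign $\pm$, and put $\epsilon(x)=\frac12e^{-|\tau(x)|}$. We claim that there is a stratum-preserving deformation $h$ of $N-Y$ with
\begin{equation}\label{E: step}
d(rh_t(x),r(x))<\epsilon(x),\qquad |\tau h_t(x)-(\tau(x)\pm t)|<\epsilon(x).
\end{equation}
To find it, apply the lifting property to $f=\id$ and $F(x,t)=(r(x),\tau(x)\pm t)$. By compactness of $I$, each point has a neighborhood $V$ and a number $s_V\in[0,1)$ such that $\td F(x,t,s)$ satisfies \eqref{E: step} in place of $h_t(x)$ for all $x\in V$, $t\in I$, and $s\geq s_V$. Average the $s_V$ by a partition of unity. The resulting function has $s_V\leq s(x)<1$ for some $V$ containing $x$, so we may take $h_t(x)=\td F(x,t,s(x))$.

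Now iterate. Put $x_k=h_1^k(x)$ and $H_{k+t}(x)=h_t(x_k)$ for integers $k\geq0$ and $t\in I$. This defines a stratum-preserving homotopy $H_u$ of $N-Y$, for $0\leq u<\infty$. By \eqref{E: step}, $\pm(\tau(x_{k+1})-\tau(x_k))\geq\frac12$, and
\begin{align}
\pm(\tau H_u(x)-\tau(x))&\geq (u-1)/2,\label{E: height}\\
d(rH_u(x),r(x_k))&\leq\sum_{j\geq k}\epsilon(x_j)\qquad\text{for }u\geq k.\label{E: drift}
\end{align}

\emph{The sign $+$ shows that $N$ is an NSDRN.} Here $\tau(x_j)\geq\tau(x)+j/2$, so the sum in \eqref{E: drift} is at most $2e^{-\tau(x)-k/2}$. Since $d$ is complete, $rH_u$ converges locally uniformly to a continuous map $H_\infty:N-Y\to Y$. By \eqref{E: height}, $\tau H_u\to\infty$ locally uniformly. So $H$ is continuous on $(N-Y)\times[0,\infty]$, by the definition of the teardrop topology.

Extend each $H_u$ by the identity on $Y$. For all $u\in[0,\infty]$ and $x\notin Y$,
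$$\tau H_u(x)\geq\tau(x)-\tfrac12,\qquad d(rH_u(x),r(x))\leq2e^{-\tau(x)}.$$
Hence $H_u(x)\to y$ uniformly in $u$ as $x\to y\in Y$. Thus $H:N\times[0,\infty]\to N$ is continuous, and it is the required deformation retraction.

\emph{The sign $-$ shows that $N$ is outwardly stratified tame.} The numbers $\tau(x_j)$ are at least $\frac12$ apart. Summing separately over the nonnegative and the negative ones gives
$$\sum_{j\geq0}\epsilon(x_j)\leq\sum_{m\geq0}e^{-m/2}<3.$$
Let $f:Z\to N$ be proper with image in $N-Y$. It suffices to show that $(z,u)\mapsto H_uf(z)$ is proper as a map to $N$. Let $K\subset N$ be compact, let $c\in\R$ be a lower bound for $\tau$ on $K$, and let $K'\subset Y$ be the closed $3$-neighborhood of $r(K)$, which is compact. If $H_uf(z)\in K$, then \eqref{E: drift} and \eqref{E: height} give
$$rf(z)\in K',\qquad \tau f(z)\geq c+(u-1)/2.$$
So $z$ lies in the compact set $(qf)^{-1}(K'\times[c-\frac12,\infty])$. The real-valued function $\tau f$ is bounded on this set, and therefore $u$ is bounded too. The preimage of $K$ is thus a closed subset of a compact set.
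\end{proof}

\end{document}
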